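# The optimal genus for realizing intersection graphs of oriented generic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Hadar proved that an arrowed daisy graph without boundary vertices is the intersection graph of an oriented generic surface in $S^3$ if and only if it is gradable. We determine the genus that this requires. A gradable graph with $T\ge1$ triple values is realized by a connected surface of every genus at least $2T+1-\lceil2\sqrt T\,\rceil$, except that one more handle is needed when $T=3,5,7$. This is best possible for every $T$. We also bound the minimal genus of each individual connected graph from both sides, and we determine which graphs are realized in each homology class of a compact oriented 3-manifold.

## 1. Introduction

Throughout, $M$ is a connected oriented 3-manifold. Surfaces are compact and oriented. The genus of a disconnected surface is the sum of the genera of its components.

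A *generic surface* is a smooth map $f\colon F\to M$ with $f^{-1}(\partial M)=\partial F$ and the following local forms. Near an interior value it consists of one, two or three transverse sheets, or of a Whitney umbrella (a *branch value*). Near a boundary value it consists of one or two sheets in general position with $\partial M$. A boundary value with two sheets is a *DB value*. The *intersection graph* of $f$ is the closure of its set of multiple values.

The intersection graph is an *arrowed daisy graph* (ADG). An ADG is a finite multigraph, together with finitely many disjoint circles, whose vertices are of two kinds.

- A vertex of degree 1 is marked as a branch value or as a DB value.
- A vertex of degree 6 is a *triple value*. Its half-edges form three *consecutive* pairs, and one member of each pair is *preferred*.

For a generic surface, consecutive half-edges continue one another, and the preferred one lies on the positive side of the third sheet. We say that $f$ *realizes* this ADG.

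For $d\ge0$, a *$\mathbb Z/d$-grading* labels the edges by elements of $\mathbb Z/d$ so that, at each triple value, the non-preferred half-edges have a common label $a$ and the preferred ones have label $a+1$. *Gradable* refers to the case $d=0$, that is, to integer labels.

### Previous results

Li [Li] determined which daisy graphs without arrows arise from immersed closed surfaces in 3-space, and asked the same question with arrows. Ben Hadar [BH] answered it. Assume that $G$ has no DB values if $\partial M=\emptyset$.

- If $H_1(M;\mathbb Z)$ is a torsion group, then $G$ is realized in $M$ if and only if it is gradable. This is the main theorem of [BH].
- If $M$ is compact and $H_1(M;\mathbb Z)$ is infinite, then every $G$ is realized.

As far as I know, these are the best results on the question. They control neither the genus nor the homology class of the surface. Related work on immersed spheres prescribes other data: the pieces cut out by the double curves [N], or the double curves in the absence of triple values [Kal].

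### New results

Put $\gamma(0)=0$ and, for $T\ge1$,
$$\gamma(T)=\Big\lfloor\max\Big\{2T+1-2\sqrt T,\ \frac{3T-1}{2}\Big\}\Big\rfloor .$$
This equals $2T+1-\lceil2\sqrt T\,\rceil$, except that it is larger by one for $T=3,5,7$.

**Theorem A.** *Suppose that $H_1(M;\mathbb Z)$ is a torsion group.*

1. *Let $G$ be a gradable ADG with $T$ triple values, and with no DB values if $\partial M=\emptyset$. For every $g\ge\gamma(T)$, the graph $G$ is realized in $M$ by a connected surface of genus $g$. The surface can be taken closed if $G$ has no DB values.*
2. *For every $T\ge1$ there is a connected gradable ADG with $T$ triple values and no DB values, all of whose realizations in $M$ have genus at least $\gamma(T)$.*

The next theorem uses three combinatorial invariants $p,r,\tau$ of $G$, defined in §2.

**Theorem B.** *Suppose that $H_1(M;\mathbb Z)$ is a torsion group. Let $G$ be a connected gradable ADG, not a circle, with $T$ triple values and no DB values. The least genus $g(G)$ of a closed connected realization satisfies*
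$$U-\frac{r-p}{2}\ \le\ g(G)\ \le\ U,\qquad\text{where } U=1+\frac{3T+p}{2}-\tau .$$
*If $G$ has no branch values and has girth $\ell$, then*
$$\Big|\,g(G)-1-\frac{3T}{2}\Big|\le\frac{6T}{\ell}.$$

So in Li's original setting of immersions, the minimal genus is asymptotic to $3T/2$ as the girth grows.

Every ADG has a $\mathbb Z/1$-grading. For compact $M$, the two theorems of [BH] therefore follow from the cases $d=0$ and $d=1$ of part 1 below.

**Theorem C.** *Let $M$ be compact and let $\alpha\in H_2(M,\partial M;\mathbb Z)\cong H^1(M;\mathbb Z)$. Define $d\ge0$ by $\alpha(H_1(M;\mathbb Z))=d\mathbb Z$. Let $G$ be an ADG with $T$ triple values, and with no DB values if $\partial M=\emptyset$.*

1. *$G$ is realized in the class $\alpha$ if and only if it has a $\mathbb Z/d$-grading.*
2. *In that case it has such a realization, not necessarily connected, of genus at most $2T+C$ if $d\ne1$, and at most $3T+C$ if $d=1$. Here $C$ depends only on $(M,\alpha)$.*
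3. *For no pair $(M,\alpha)$ can the coefficient of $T$ be made smaller than $2$.*

I do not determine the best coefficient when $d=1$. Also, the extremal graphs in Theorem A have branch values, and I do not claim that $\gamma(T)$ is optimal among graphs without them.

### Method and credit

We replace a generic surface by an embedded surface carrying two copies of each edge. The local models are those of Kamada's charts [Kam], and the passage to an embedded surface is the oriented smoothing of Carter and Saito [CS2]. From [BH] we take winding numbers, the device of cutting an edge into two branch values, and the conversion of branch values to DB values.

In [BH], restoring a cut edge costs a handle. We restore it at no cost whenever one of its two copies has the same face on both sides (Lemma 3). This is a form of branch point cancellation; compare [CS1]. The main point is that the edges can be ordered so that this move is available after adding few handles (Lemma 4).

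Corners are rounded without comment.

## 2. Layers, carriers and foldings

In §§2–4, $G$ has no circles and no DB values. It has $T$ triple values and $B$ branch values, and hence $3T+B/2$ edges.

**Layers.** Split each triple value $v$ into two trivalent vertices: $v^+$ takes the preferred half-edges and $v^-$ takes the others. Call the resulting graph $K$, and call its components *layers*. A grading is a function on layers that increases by 1 from the layer of $v^-$ to the layer of $v^+$, for each $v$.

**The graph $P$.** Take two copies $K_0,K_1$ of $K$. The copies $x_0$ and $x_1$ of an edge or layer $x$ are its *floor* and *ceiling*. For each triple value $v$, identify $v^-\in K_1$ with $v^+\in K_0$, and call this point the *hub* of $v$. The resulting graph is $P$. It has $3T+2B$ vertices and $6T+B$ edges, so
$$\chi(P)=B-3T. \tag{1}$$

Let $p$ be the number of components of $P$. A component is *free* if it has no hub; it is then the floor or ceiling of a single layer. If $u$ denotes the number of free components, then $p-u\le T$.

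Given a $\mathbb Z/d$-grading, give the floor of a layer of grade $k$ the *level* $k$, and give its ceiling the level $k+1$. The level is constant on each component of $P$. Define
$$\sigma=\sum b_1(L),$$
summed over the layers $L$ whose floor and ceiling lie in the same component of $P$. Thus $\sigma=0$ whenever $G$ has a $\mathbb Z/d$-grading with $d\ne1$.

**Carriers.** An *ordering* of $G$ chooses, at each triple value, one of the two cyclic orders of its half-edges in which preferred and non-preferred half-edges alternate and consecutive ones are opposite. It induces cyclic orders at all vertices of $K$ and $P$. These determine oriented ribbon surfaces $A\supset K$ and $R\supset P$, made of vertex discs and edge bands. The surface $R$ is the union of two copies $A_0,A_1$ of $A$, which meet exactly in the hub discs.

Let $r$ be the largest number of boundary circles of $R$ over all orderings.

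A *carrier* for $G$ is a surface $\Sigma$ together with an orientation-preserving embedding of $R$ in its interior, for some ordering. Its *faces* are the components of $\Sigma\setminus P$.

Cut $\Sigma$ along $P$ and reglue crosswise: for each edge $e$, glue the left bank of $e_0$ to the right bank of $e_1$, and vice versa. This gives an oriented surface $F(\Sigma)$ with the same faces. The graph separating them now has $3T+B$ vertices and $6T+B$ edges. Hence
$$\chi(F(\Sigma))=\chi(\Sigma)-B. \tag{2}$$

**Foldings.** A *folding* of $G$ to a directed graph $D$ assigns a vertex $\varphi(L)$ to each layer $L$ and an edge $\varphi(C)$ to each component $C$ of $P$. We require that $\varphi(L)$ is the head of $\varphi(C)$ if $L_0\subset C$, and the tail of $\varphi(C)$ if $L_1\subset C$.

A connected gradable graph folds to a directed path, by grades and levels. For such a graph, let $\tau$ be the largest number of edges of a directed tree to which $G$ folds with every edge used. Clearly $\tau\le p$.

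A properly embedded surface $S\subset M$ has a *dual graph* $D(S)$. Its vertices are the components of $M\setminus S$, which we call *regions*. Its edges are the components of $S$, directed by the co-orientation. The usual map $M\to D(S)$ is surjective on fundamental groups, so
$$b_1(D(S))\le b_1(M). \tag{3}$$

Finally, a carrier determines an oriented 3-manifold
$$N(\Sigma)=\Sigma\times[-1,1]\ \big/\ (a_0,1)\sim(a_1,-1)\quad(a\in A).$$

**Lemma 1.** *There is a generic surface $F(\Sigma)\to N(\Sigma)$ realizing $G$. It agrees with $\Sigma\times\{0\}$ near its boundary and is homologous to $\Sigma\times\{0\}$ relative to the boundary.*

*Proof.* In $N(\Sigma)$ the vertical intervals are stacked in threes over the hub discs, and in twos over the rest of $A$. We move the sheets of $\Sigma\times\{0\}$ vertically, keeping their order, until consecutive sheets touch exactly over $K$. We use the following heights, measured from the middle of the stack.

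- **(E)** Along an edge, with transverse coordinate $y$, use $-|y|$ and $|y|$.
- **(B)** Near a branch value, take a complex coordinate $\zeta$ in which the edge is the positive real axis. Use $\pm|\operatorname{Im}\sqrt\zeta|$.
- **(T)** Near a hub, put the six half-edges on the rays $\arg\zeta\in\frac\pi3\mathbb Z$, with the non-preferred ones on $\arg\zeta\in\frac{2\pi}3\mathbb Z$. Use the minimum, median and maximum of $\operatorname{Re}\zeta$, $\operatorname{Re}(\omega\zeta)$ and $\operatorname{Re}(\omega^2\zeta)$, where $\omega=e^{2\pi i/3}$.

To patch these, first apply (E) to the appropriate pair of sheets in a narrow strip along each edge, continued radially into the vertex discs. Taper it so that the sheets are unmoved outside the strips. Over each vertex disc, interpolate between these heights and (B) or (T) using a radial cut-off function.

Convex combinations preserve the order of the sheets and the set where they touch. Near an edge they also preserve the form $m\pm|\delta|$ of the two heights, where $m$ and $\delta$ are smooth and $\delta$ vanishes transversally along the edge. Such a pair of sheets is the union of the transverse graphs of $m+\delta$ and $m-\delta$. This is the crosswise regluing.

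Model (B) is the Whitney umbrella $w\mapsto(w^2,\operatorname{Im}w)$, and model (T) consists of three transverse planes. All sheets are co-oriented upwards. In (T), a half-edge lies above the third plane exactly when it belongs to $v^+$. So the intersection graph is $G$, with the correct arrows. As a cycle, the image is a deformation of $\Sigma\times\{0\}$. ∎

**Lemma 2.** *Suppose that a closed generic surface $F\to M$ realizes $G$. Then there is a closed carrier $\Sigma$, embedded in $M$, with $F\cong F(\Sigma)$. Moreover $G$ folds to $D(\Sigma)$, with each component of $P$ sent to the component of $\Sigma$ containing it.*

*Proof.* Near each point of $G$ the image has one of the forms (E), (B), (T), with the co-orientation pointing upwards. The vertical directions can be chosen consistently along each edge, because the vectors pointing to the positive side of both sheets form a convex set.

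Sort the sheets by height and separate them slightly in the vertical direction. The result is an embedded oriented surface $\Sigma$. Each edge $e$ leaves a copy $e_0$ on the lower sheet and a copy $e_1$ on the upper sheet. In (T), the middle sheet contains the hub and determines an ordering. So $\Sigma$ is a carrier, and $F\cong F(\Sigma)$.

For a layer $L$, the open vertical segments from $L_0$ to $L_1$ form a connected subset of $M\setminus\Sigma$. Send $L$ to the region containing this subset. ∎

## 3. The construction

Let $\Sigma$ be a carrier and let $e$ be an edge on a cycle of $K$. Suppose that one copy $e_\epsilon$ has the same face on both sides. Then there is a simple closed curve $\mu$ that meets $R$ only in one arc across the band of $e_\epsilon$. The curve $\mu$ is non-separating, since it meets a copy of that cycle exactly once.

Let $G'$ be obtained by cutting $e$ in the middle, creating two branch values. Its ribbon surface $A'$ is $A$ with a rectangle $\rho$ removed from the band of $e$. Choose an annular neighbourhood of $\mu$ that meets $R$ in $\rho_\epsilon$, and replace it by two discs $E$ and $E'$. This gives a carrier $\Sigma'$ for $G'$, in which the other copy of $\rho$ has become part of a face.

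We call $\Sigma'$ a *reduction* of $\Sigma$. The components of $\Sigma$ and $\Sigma'$ correspond, and so do the layers of $G$ and $G'$. A carrier is *reducible* if a sequence of reductions, possibly empty, makes $K$ a forest.

**Lemma 3.** *Let $\Sigma'$ be a reduction of $\Sigma$. Then $N(\Sigma)$ embeds, preserving orientation, in a manifold obtained from $N(\Sigma')$ by attaching a ball along a boundary disc. This disc avoids $\partial\Sigma'\times[-1,1]$, near which the embedding is the identity. The surfaces $\Sigma\times\{0\}$ and $\Sigma'\times\{0\}$ are homologous there relative to the boundary.*

*Proof.* Suppose that $\mu$ crosses $e_1$. The other case follows by reversing the interval.

Attach a 2-handle to $\Sigma\times[-1,1]$ along $\mu\times\{1\}$, which is disjoint from $A_0\times\{1\}$. Viewed from its other end, the resulting cobordism is
$$V=\big(\Sigma'\times[-1,1]\big)\cup H,$$
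where $H$ is a 1-handle with feet $E\times\{-1\}$ and $E'\times\{-1\}$. The upper boundary of $V$ contains $A_0$. The lower boundary contains $A_1$, and the rectangle $\rho_1$ runs once along $H$ from one foot to the other. Gluing $A_0$ to $A_1$ gives a manifold $\overline V$ containing $N(\Sigma)$.

Now assemble $\overline V$ in a different order. First glue $A'_0$ to $A'_1$, obtaining $N(\Sigma')$. It remains to attach the ball $H$ along its two feet and the rectangle $\rho_1$. These form a single disc in $\partial H$. It is identified with
$$(E\times\{-1\})\ \cup\ (\rho_0\times\{1\})\ \cup\ (E'\times\{-1\})\ \subset\ \partial N(\Sigma').$$
These three pieces meet only along the two ends of $\rho$, so their union is an embedded disc. Thus $\overline V$ has the stated form. The homology is provided by $V$. ∎

By *adding a handle* to a carrier we mean replacing two discs that are disjoint from $R$, and lie in the same component of the carrier, by an annulus, respecting orientation.

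**Lemma 4.** *For any ordering of $G$ there is a closed reducible carrier $\Sigma$, each of whose components contains exactly one component of $P$, such that*
$$\chi(\Sigma)\ge\chi(P)+p-\sigma.$$

*Proof.* Fix a maximal forest in $K$ and call the remaining edges *active*. We will reduce along active edges only. After each reduction we add the two resulting stubs to the forest.

For an arbitrary closed carrier $\Sigma$, define a graph $\Gamma$ as follows. Its vertices are the faces. Each of the two copies of each active edge gives an edge of $\Gamma$, joining the faces on its two sides. Put
$$\nu=\#\{\text{vertices of }\Gamma\}-\#\{\text{components of }\Gamma\}.$$
Call an active edge *special* if its two copies lie in the same component of $\Sigma$. Let $s$ be the number of special edges, and put $\Phi=\nu+s$.

*Claim.* The carrier $\Sigma$ becomes reducible after adding at most $\lfloor\Phi/2\rfloor$ handles.

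If $e_\epsilon$ is a loop of $\Gamma$, we may reduce along a curve crossing $e_\epsilon$. This changes $\Gamma$ in three ways.

- The loop $e_\epsilon$ is deleted. This does not change $\nu$.
- One face is cut along an arc, so one vertex may split in two. This raises $\nu$ by at most 1.
- The edge $e_{1-\epsilon}$ is contracted. This lowers $\nu$ by 1 unless that edge is a loop, in which case $\nu$ is unchanged.

Also, $s$ drops by 1 if $e$ is special and is otherwise unchanged.

We prove the claim by induction on the number of active edges. If there are none, $\Sigma$ is reducible. Otherwise we produce a carrier $\Sigma'$ with one active edge fewer, and write $\Phi'$ for its value of $\Phi$.

*Case 1: for some active $e$, neither copy is a loop of $\Gamma$.* Add a handle joining the faces on the two sides of $e_1$. This lowers $\nu$ by 1. Reduce along a curve that crosses $e_1$ and returns once through the handle. No face is separated, because the belt circle of the handle meets this curve once. If $e$ is not special, then $e_0$ lies in another component of $\Sigma$ and is still not a loop, so $\nu$ drops again. If $e$ is special, then $s$ drops. We have used one handle, and $\Phi'\le\Phi-2$.

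*Case 2: for some active $e$, exactly one copy is a loop.* Reduce along a curve crossing that copy. Splitting a vertex cannot turn the other copy into a loop, so its contraction compensates for the splitting. Hence $\Phi'\le\Phi$.

*Case 3: every edge of $\Gamma$ is a loop.* Then $\nu=0$. Reduce along an active edge, choosing a special one if possible. Afterwards $\nu\le1$. If the edge was special, then $\Phi'\le\Phi$. Otherwise $\Phi=0$ and $\Phi'\le1$. In both cases $\lfloor\Phi'/2\rfloor\le\lfloor\Phi/2\rfloor$.

By induction, $\Sigma'$ becomes reducible after adding at most $\lfloor\Phi'/2\rfloor$ handles. Isotope their feet, within the faces of $\Sigma'$, off $E$, $E'$ and the remaining copy of $\rho$. The same handles can then be added before the reduction. This proves the claim.

Now let $\Sigma$ be $R$ with its $r_0$ boundary circles capped by discs. The graph $\Gamma$ has $r_0$ vertices and at least $p$ components, so $\nu\le r_0-p$. Also $s=\sigma$. After the handles are added, the Euler characteristic is at least $\chi(P)+r_0-(r_0-p+\sigma)$. ∎

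**Lemma 5.** *If $\Sigma$ is reducible, then all faces in one component of $\Sigma$ lie in one component of $F(\Sigma)$. Hence the components of $F(\Sigma)$ are obtained from those of $\Sigma$ by merging, for each layer $L$, the components containing $L_0$ and $L_1$.*

*Proof.* Colour the faces with two colours so that faces glued to one another in $F(\Sigma)$ have the same colour. Call an edge $e$ *mixed* if the two sides of $e_0$ have different colours. Equivalently, the two sides of $e_1$ have different colours. It suffices to show that no edge is mixed.

Each vertex of $K$ has a copy in $P$ that is not a hub. Going around this copy, the colour changes an even number of times. So the mixed edges form a subgraph of $K$ in which every degree is even. If $K$ is a forest, there are no mixed edges.

In general, suppose that the first reduction crosses $e_\epsilon$. The two sides of $e_\epsilon$ lie in one face, so all four sides of $e_0$ and $e_1$ have the same colour. The colouring therefore induces one on $\Sigma'$ with the same mixed edges. Induction finishes the proof. ∎

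**Proposition 6.** *Let $S\subset M$ be a properly embedded surface and let $\varphi$ be a folding of $G$ to $D(S)$. Then $G$ has a realization $F\to M$ with the same boundary and homology class as $S$, and with*
$$\chi(F)\ge\chi(S)-3T-p-\sigma.$$
*The components of $F$ are obtained from those of $S$ by merging $\varphi(C)$ with $\varphi(C')$ whenever $C$ and $C'$ contain the floor and ceiling of one layer.*

*Proof.* Take the carrier of Lemma 4 and fix a sequence of reductions for it. For each component $C$ of $P$, attach the component of the carrier containing $C$ to $\varphi(C)\subset S$ by an abstract connected sum. Use small discs that avoid $R$ and all the reducing curves. The result is a reducible carrier $\Sigma$. By (1) and (2),
$$\chi(F(\Sigma))\ge\chi(S)+(\chi(P)+p-\sigma)-2p-B=\chi(S)-3T-p-\sigma.$$

Let $\Sigma^*$ be the carrier at the end of the reductions. As a surface, it is obtained from $S$ by connected sums with closed surfaces. So it embeds in $M$ as $S$ with trivial handles added, which changes neither the dual graph nor the homology class.

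The layers are now trees, so their ribbon surfaces are discs. Thus $N(\Sigma^*)$ is $\Sigma^*\times[-1,1]$ with one orientable 1-handle for each layer $L$. The handle joins the positive side of $\Sigma^*$ at $L_0$ to its negative side at $L_1$. By the definition of a folding, both feet face the region $\varphi(L)$. Join the feet by pairwise disjoint arcs in these regions, and thicken the arcs. This embeds $N(\Sigma^*)$ in $M$, meeting $\partial M$ only in $\partial S\times[-1,1]$.

Such an embedding extends, inside an exterior collar, over a ball attached as in Lemma 3. Applying that lemma to the reductions in reverse order embeds $N(\Sigma)$ in $M$, with $\Sigma\times\{0\}$ homologous to $S$. Now apply Lemmas 1 and 5. ∎

## 4. Proof of Theorem B

**Upper bound.** Fold $G$ onto a directed tree with $\tau$ edges. This tree is the dual graph of a union $S$ of $\tau$ disjoint spheres in a ball, suitably nested and co-oriented. Since $\sigma=0$, Proposition 6 gives a closed realization with
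$$\chi(F)\ge2\tau-3T-p.$$
It is connected, because $G$ is connected and every sphere is used. So its genus is at most $U$. The whole construction can be carried out inside a ball.

**Lower bound.** Apply Lemma 2 to a closed connected realization $F$. Every component of $\Sigma$ meets $P$, since otherwise it would be a separate component of $F$. By (3), $D(\Sigma)$ is a tree. Hence $\Sigma$ has at most $\tau$ components.

The genus of $\Sigma$ is at least that of its subsurface $R$, which is at least $(2p-\chi(P)-r)/2$. By (1) and (2),
$$\chi(F)\le2\tau-2p+r-3T.$$
This is the stated lower bound.

**Girth.** If $B=0$, then $P$ has $6T$ edges and no vertices of degree 1. The boundary circles of $R$ are therefore closed walks without backtracking, of total length $12T$. The map $P\to G$ is injective on the half-edges at each vertex, so each of these walks has length at least $\ell$. Thus $r\le12T/\ell$. Since $\tau\le p\le r$, the two bounds give $|g(G)-1-3T/2|\le r/2$. ∎

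Graphs of arbitrarily large girth do occur here. Take suitable finite covers of the intersection graph of three round spheres with two triple values; gradings lift to covers.

## 5. Proof of Theorem A

### The upper bound

**Lemma 7.** *If $G$ is as in Theorem B and $T\ge1$, then $\lfloor U\rfloor\le\gamma(T)$.*

*Proof.* Normalize the grades to be $0,1,\dots,h$. For $1\le k\le h$, let $T_k$ be the number of hubs of level $k$, and let $q_k$ be the number of non-free components of $P$ of level $k$. Since $G$ is connected, $1\le q_k\le T_k$. Put $\delta_k=T_k-q_k$ and
$$\Delta=u+\delta_1+\dots+\delta_h=T-p+2u.$$

Send the layers and non-free components to the path $0\to1\to\dots\to h$ by grade and level. Send each free component to its own new pendant edge, suitably directed. This is a folding, so $\tau\ge h+u$. Therefore
$$U\le2T+1-h-\Delta/2. \tag{4}$$

Suppose first that $h=1$. Every layer then has one free copy and one non-free copy. Each non-free component contains copies of at least two layers, so $u\ge2q_1$. Hence $\Delta\ge T+q_1\ge T+1$, and (4) gives $U\le(3T-1)/2$.

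Suppose now that $h\ge2$. Let $z_k$ be the number of layers of grade $k$ whose floor is free, and put $T_0=0$. There are at most $T_k+z_k$ layers of grade $k$. Each non-free component of level $k+1$ contains the ceiling of one of them. Hence $q_{k+1}\le T_k+z_k$, that is,
$$T_{k+1}-T_k\le\delta_{k+1}+z_k.$$
Summing gives the first inequality below, and the symmetric argument from the top gives the second:
$$T_i\le\delta_1+\dots+\delta_i+\#\{\text{free floors}\},$$
$$T_j\le\delta_j+\dots+\delta_h+\#\{\text{free ceilings}\}.$$
So $T_i+T_j\le\Delta$ whenever $i<j$. Averaging over all such pairs gives $\Delta\ge2T/h$. By (4),
$$U\le2T+1-h-T/h\le2T+1-2\sqrt T.\qquad∎$$

**Graphs without DB values.** Realize each component of $G$ in a ball. A component with $t\ge1$ triple values has a closed connected realization of genus at most $\gamma(t)$, by Theorem B and Lemma 7. A component without triple values is an arc or a circle. An arc has $p=\tau=2$, so Theorem B realizes it by a sphere. A circle is realized by the sphere of revolution of an arc with one curl, as in [BH].

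Join these surfaces one at a time by tubes between faces. To respect orientations, place each new ball on the appropriate side of a face of the surface already built. Genera add, and no intersections are created.

The function
$$\frac1t\max\Big\{2t+1-2\sqrt t,\ \frac{3t-1}2\Big\}=\max\Big\{1+\Big(1-\frac1{\sqrt t}\Big)^2,\ \frac32-\frac1{2t}\Big\}$$
is nondecreasing for $t\ge1$. Hence $\gamma(t)+\gamma(t')\le\gamma(t+t')$, and our surface has genus at most $\gamma(T)$. Trivial handles give every larger genus.

**DB values.** Following [BH], first replace the DB values by branch values and realize the resulting graph. Join these branch values to $\partial M$ by disjoint arcs that otherwise meet the surface transversally at regular values. Delete from $M$ thin neighbourhoods of the arcs, together with small balls about these branch values.

The identity of $M$ is isotopic, through embeddings, to a diffeomorphism onto the remaining manifold. Each chosen branch value has become a DB value, and the surface has only lost some open discs. So its genus, number of components and relative homology class are unchanged.

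This proves part 1. No hypothesis on $H_1(M)$ was used, and the surface constructed is null-homologous.

### Sharpness

We allow any $M$ with $\beta=b_1(M)<\infty$, since this is needed for Theorem C. In Theorem A, $\beta=0$.

Our examples are connected, have no DB values, and have trees as layers. Consider any realization of such a graph. Its boundary consists of disjoint embedded circles in $\partial M$. Attach 2-handles to $M$ along them and cap off the surface. This preserves the genus and does not increase $b_1(M)$.

The carrier given by Lemma 2 is reducible, since $K$ is a forest. By Lemma 5, a single component of the surface contains the whole preimage of $G$. Discard the other components. We may therefore assume that $F$ is closed and connected, and that every component of $\Sigma$ meets $P$.

**The main family.** Put $h=\lceil\sqrt T\,\rceil$, $m=\lceil T/h\rceil$ and $n=\lceil2\sqrt T\,\rceil$. Then $h=\lceil n/2\rceil$ and $h\lfloor n/2\rfloor=\lfloor n^2/4\rfloor\ge T$. So $h+m\le n$.

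Build a directed graph $Q$ with $T$ edges as follows. Start with a path $x_0\to\dots\to x_h$. Write $T-h$ as a sum of $m-1$ integers in $[1,h]$. For each summand $l$, add a directed path of length $l$ from $x_0$ to $x_l$, with new edges and new interior vertices. Then $Q$ has $T-m+2$ vertices.

For each vertex $x$ of $Q$, of degree $t$, take a tree $L_x$ with $t$ trivalent vertices and $t+2$ leaves. Each edge $x\to y$ of $Q$ defines a triple value $v$, with $v^-$ a trivalent vertex of $L_x$ and $v^+$ a trivalent vertex of $L_y$. Use each trivalent vertex once, and pair preferred with non-preferred half-edges arbitrarily.

The resulting ADG $G_T$ is connected and is graded by directed distance from $x_0$. It has
$$B=2T+2(T-m+2)=4T-2m+4$$
branch values. Since $Q$ has one source and one sink, $P$ has exactly two free components.

The folding of Lemma 2 gives a map of directed graphs $Q\to D(\Sigma)$. It sends an edge to the component of $\Sigma$ containing the corresponding hub. The first path covers at most $h$ edges.

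Each later path maps to a directed walk of length at most $h$ with both ends in the previous image. If this walk uses a new edge, it raises the first Betti number of the image. Otherwise the new edges would form trees hanging from the previous image, and the walk would traverse one of them in both directions.

By (3), the image of $Q$ therefore has at most $(\beta+1)h$ edges. So $\Sigma$ has at most $(\beta+1)h+2$ components, and (2) gives
$$\chi(F)\le2(\beta+1)h+4-B.$$
Equivalently,
$$\operatorname{genus}(F)\ \ge\ 2T+1-m-(\beta+1)h. \tag{5}$$
For $\beta=0$ this is at least $2T+1-\lceil2\sqrt T\,\rceil$.

**The cases $T=3,5,7$.** For odd $T\ge3$, take two layers. They are paths through $v_1^-,\dots,v_T^-$ and through $v_1^+,\dots,v_T^+$, with leaves attached to make these vertices trivalent. Make the two edges from $v_i$ to $v_{i+1}$ consecutive at both ends, and pair the remaining half-edges arbitrarily. This ADG is gradable, with $B=2T+4$ and $p=3$.

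The two edges from $v_i$ to $v_{i+1}$ give a circle $c_i\subset P$ through the corresponding hubs. The circles $c_i$ and $c_{i+1}$ cross exactly once, along two different diameters of a hub disc. All other pairs are disjoint.

The mod 2 intersection matrix of $c_1,\dots,c_{T-1}$ is thus the adjacency matrix of a path with an even number of vertices, which is nonsingular. So $\Sigma$ has genus at least $(T-1)/2$. It has at most three components, so
$$\chi(F)\le6-(T-1)-(2T+4)=3-3T.$$
The genus of $F$ is therefore at least $(3T-1)/2$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

**Necessity.** Suppose that $f$ realizes $G$ in the class $\alpha$. The intersection number of any loop with $f$ lies in $d\mathbb Z$. Counting signed crossings from a base point therefore assigns a winding number in $\mathbb Z/d$ to each component of $M\setminus f(F)$.

Label each edge by the winding number of the quadrant on the negative side of both its sheets. At a triple value, let $a$ be the winding number of the octant on the negative side of all three sheets. The non-preferred half-edges have label $a$, and the preferred ones have label $a+1$. So the labels form a $\mathbb Z/d$-grading.

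**Sufficiency and the genus bound.** For $d=0$, use the construction in §5. So let $d\ge1$ and suppose that $G$ has a $\mathbb Z/d$-grading. As in §5, DB values and components without triple values can be supplied at the end, without changing the genus or the class. We may assume that there are none.

Write $\alpha=d\alpha_0$, and choose an embedded circle $c$ in the interior of $M$ with $\alpha_0(c)=1$. Represent $\alpha_0$ by a smooth map $M\to S^1$ that restricts to a diffeomorphism on $c$. Let $S_0$ be the preimage of $d$ values that are regular for this map and for its restriction to $\partial M$. Then $S_0$ represents $\alpha$ and is independent of $G$. It cuts $c$ into $d$ arcs, which we index in order by $\mathbb Z/d$.

Send each layer of grade $k$ to the region containing arc $k$. Send each non-free component of $P$ of level $k$ to the component of $S_0$ that $c$ crosses between arcs $k-1$ and $k$. Send each free component to its own small, suitably co-oriented sphere in the region of its layer.

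This is a folding to $D(S)$, where $S$ is the union of $S_0$ and these $u$ spheres. Proposition 6 gives a realization in the class $\alpha$ with
$$\chi(F)\ge\chi(S_0)+2u-3T-p-\sigma\ge\chi(S_0)-4T-\sigma.$$

Every layer has a copy containing a hub, so every added sphere is merged with a component of $S_0$. Thus $F$ has no more components than $S_0$, and it has the same boundary. Therefore
$$\operatorname{genus}(F)\le\operatorname{genus}(S_0)+2T+\sigma/2.$$

If $d\ge2$, then $\sigma=0$. For $d=1$, a layer with $t\ge1$ trivalent vertices has $b_1\le\lfloor1+t/2\rfloor\le t$, so $\sigma\le2T$. This proves parts 1 and 2.

**The coefficient.** The graphs $G_T$ of §5 are gradable, so they are realized in every class. By (5), all their realizations have genus at least $2T-O(\sqrt T)$. This proves part 3. ∎
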